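\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\defect}{\mathrm{def}}
\newcommand{\Defect}{\mathrm{Def}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\raE}{\overrightarrow{E}}

\title[Stability by counting sheets]{Homomorphism, Covering and Cocycle Stability:\\ Equivalence by Counting Sheets}
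\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman and Lubotzky proved that three stability problems with permutation coefficients, concerning homomorphisms, coverings and cocycles, are equivalent. We derive their equivalences, with the same rates, from a single count: deleting an edge of a covering damages at most one lift of a given tree. A variant of the count halves the constant in their theorem on fundamental groups, and the resulting constant is optimal.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A system of local constraints is \emph{stable} when every object that satisfies most of them is near an object that satisfies them all. The linearity test of Blum--Luby--Rubinfeld \cite{BLR} is a basic example from property testing. In group theory, the constraints are the relations of a presentation and the objects are tuples of permutations (cf.\ \cite{GR,AP,BL}). In topology, Dinur--Meshulam \cite{DM} considered the constraints that define a covering map, and tied their stability to non-abelian cohomology.

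Chapman--Lubotzky \cite{CL1} showed that, for the Hamming metric, the group theoretic, topological and cohomological problems are equivalent. Their result is used in \cite{CL2} and \cite{CP}. The purpose of this paper is to give it a simpler proof.

We begin with the three problems. Graphs and complexes are finite, and may have loops and multiple edges. Averages are uniform, and an empty average is $0$. Throughout, $\rho\colon\mathbb{R}_{\geq0}\to\mathbb{R}_{\geq0}$ is non-decreasing and tends to $0$ at $0$. Write $[n]=\{1,\dots,n\}$. For $\sigma\in\Sym(n)$ and $\tau\in\Sym(N)$ with $N\geq n$, put
\[
d_h(\sigma,\tau)=1-\frac{|\{j\in[n]\mid \sigma.j=\tau.j\}|}{N}.
\]

\subsection*{Homomorphism stability}
Let $\langle S|R\rangle$ be a finite presentation. A map $f\colon S\to\Sym(n)$ can be evaluated on words, and we call it a \emph{homomorphism} if $f(r)=\Id$ for all $r\in R$. Its \emph{local} and \emph{global defects} are
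\[
\defect_{hom}(f)=\Ex_{r\in R}[d_h(f(r),\Id)],\qquad
\Defect_{hom}(f)=\inf_\varphi\Ex_{s\in S}[d_h(f(s),\varphi(s))],
\]
where $\varphi$ runs over the homomorphisms into $\Sym(N)$, for all $N\geq n$. The presentation is \emph{$\rho$-homomorphism stable} if $\Defect_{hom}(f)\leq\rho(\defect_{hom}(f))$ for all $n$ and $f$.

\subsection*{Covering stability}
A connected \emph{polygonal complex} $\cX$ consists of a connected graph $G(\cX)=(V,E)$ and a list $P$ of closed paths, called \emph{polygons}, along which discs are attached. We fix a direction $x\xrightarrow{e}y$ for each $e\in E$ and write $\bar e$ for the reversed edge. The set $\raE(\cX)$ of oriented edges has $2|E|$ elements.

A \emph{covering} of degree $n\geq1$ is a graph $\cG$ with a map to $G(\cX)$, such that each vertex has $n$ preimages and the edges over each $x\xrightarrow{e}y$ form a bijection from the fiber of $x$ to the fiber of $y$. Each polygon has $n$ lifts to $\cG$. The covering is \emph{genuine} if all these lifts are closed, or equivalently, if it is the $1$-skeleton of a covering of $\cX$ (cf.\ \cite[Section 1.3]{Hat}). If $\cH$ is a covering of degree $N\geq n$, the \emph{edit distance} is
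\[
d_{edit}(\cG,\cH)=\min_{\cA}\Ex_{e\in E}\left[1-\frac{\text{number of edges of }\cA\text{ over }e}{N}\right].
\]
Here $\cA$ runs over the \emph{common subgraphs}, that is, the graphs embedded in both $\cG$ and $\cH$ compatibly with the maps to $G(\cX)$. The defects of $\cG$ are
\[
\defect_{cover}(\cG)=\Ex_{\pi\in P}\left[1-\frac{\text{number of closed lifts of }\pi}{n}\right],\qquad
\Defect_{cover}(\cG)=\inf_{\cH}d_{edit}(\cG,\cH),
\]
where $\cH$ runs over the genuine coverings of degree at least $n$. The complex is \emph{$\rho$-covering stable} if $\Defect_{cover}(\cG)\leq\rho(\defect_{cover}(\cG))$ for all $\cG$.

\subsection*{Cocycle stability}
A \emph{cochain} is a map $\alpha\colon E\to\Sym(n)$. It is evaluated on paths by the rules $\alpha(\bar e)=\alpha(e)^{-1}$ and $\alpha(e_1\dots e_\ell)=\alpha(e_1)\cdots\alpha(e_\ell)$, and it is a \emph{cocycle} if $\alpha(\pi)=\Id$ for all $\pi\in P$. Its defects are
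\[
\defect_{cocyc}(\alpha)=\Ex_{\pi\in P}[d_h(\alpha(\pi),\Id)],\qquad
\Defect_{cocyc}(\alpha)=\inf_\varphi\Ex_{e\in E}[d_h(\alpha(e),\varphi(e))],
\]
where $\varphi$ runs over the cocycles into $\Sym(N)$, for all $N\geq n$. The complex is \emph{$\rho$-cocycle stable} if $\Defect_{cocyc}(\alpha)\leq\rho(\defect_{cocyc}(\alpha))$ for all $n$ and $\alpha$.

\begin{rem}
These are the defects of \cite[Sections 3--5]{CL1}, up to two harmless conventions. There, the sampled polygon is also rotated or reversed at random, which changes neither its number of closed lifts nor the number of fixed points of $\alpha(\pi)$. The infima there also allow $N<n$. Such a competitor can be padded with $n-N$ fixed points, or copies of $G(\cX)$, without increasing the distance. We do not need polygons or relations to be cyclically reduced or distinct.
\end{rem}

\subsection*{The results}
The \emph{presentation complex} $\cX_{\langle S|R\rangle}$ has one vertex, a loop for each generator and a polygon for each relation. Conversely, a spanning tree $T$ of $G(\cX)$ yields a presentation of $\pi_1(\cX,*)$. Its generators are the edges outside $T$, and each polygon $\pi$ contributes the relation $r_\pi$ obtained by erasing the edges of $T$. The following are Theorems 1.1--1.3 of \cite{CL1}.

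\begin{thm}[Chapman--Lubotzky]\label{thm:1}
A connected polygonal complex is $\rho$-cocycle stable if and only if it is $\rho$-covering stable.
\end{thm}

\begin{thm}[Chapman--Lubotzky]\label{thm:2}
A finite presentation $\langle S|R\rangle$ is $\rho$-homomorphism stable if and only if $\cX_{\langle S|R\rangle}$ is $\rho$-cocycle stable.
\end{thm}

\begin{thm}[Chapman--Lubotzky]\label{thm:3}
Let $\langle S|R\rangle$ be the presentation given by a spanning tree of a connected polygonal complex $\cX$.
\begin{enumerate}
\item $\rho$-homomorphism stability of $\langle S|R\rangle$ implies $\rho$-cocycle stability of $\cX$.
\item $\rho$-cocycle stability of $\cX$ implies $(|\raE(\cX)|\cdot\rho)$-homomorphism stability of $\langle S|R\rangle$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:2} is a comparison of definitions, both in \cite{CL1} and here. The other two have separate proofs in \cite{CL1}. For Theorem \ref{thm:1}, coverings are identified with orbits of cochains under an action of the $0$-cochains, and the two distances are compared. For Theorem \ref{thm:3}, the action is used to trivialize a cochain on the tree, which requires the global defect to be invariant. The correcting cocycle is then trivialized as well, and the resulting error is estimated along the tree paths to a base point.

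We observe that the second argument can be dropped if, in the first, one numbers the \textbf{lifts of the trees of a forest} instead of the vertices. Theorem \ref{thm:1} is then the case of a forest with no edges, and Theorem \ref{thm:3} is the case of a spanning tree. The proof uses no action of $0$-cochains, no base point, and no estimate on products of permutations, not even the triangle inequality.

The encoding of coverings by permutations is classical (cf.\ \cite[Section 1.3]{Hat}, \cite{DM}). For the forest with no edges, our argument is essentially that of \cite[Claim 6.3]{CL1}. The closest precedent we know for the count is due to Lazarovich--Levit--Minsky \cite[Proposition 2.3]{LLM}. They compare the permutation representations of a branched and an unbranched cover of a hyperbolic surface by counting the fundamental domains met by a cut.

\begin{rem}
It is noted in \cite{CL1} that the original proofs of Theorems \ref{thm:2} and \ref{thm:3} adapt to other metric coefficient groups. Our proof of Theorem \ref{thm:3} passes through coverings, so it concerns permutations only, as do the three theorems.
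\end{rem}

Section \ref{sec:sheets} sets up the encoding, and Section \ref{sec:proof} proves the three theorems. The remaining sections are complements. In Section \ref{sec:optimal} we replace $|\raE(\cX)|$ by the optimal constant $|E|$, and answer a question from \cite{CL1} about the choice of the tree. Section \ref{sec:weights} concerns non-uniform distributions.

\section{\textbf{Coverings with numbered sheets}}\label{sec:sheets}

Fix a connected polygonal complex $\cX$ and a forest $T$ in $G(\cX)$ that contains every vertex. An isolated vertex counts as one of its trees. We also write $T$ for the edge set of the forest, and put $S=E\setminus T$. A cochain is \emph{$T$-trivial} if it equals $\Id$ on every edge of $T$. A \emph{sheet} of a covering is a connected component of the preimage of the forest.

A cochain $\alpha\colon E\to\Sym(n)$ defines a covering $\cG_\alpha$ with vertex set $V\times[n]$. Its edges over $x\xrightarrow{e}y$ are
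\[
(x,\alpha(e).j)\longrightarrow(y,j),\qquad j\in[n].
\]
We call $j$ the \emph{number} of the vertex $(y,j)$. If $\alpha$ is $T$-trivial, all the vertices of a sheet have the same number.

\begin{claim}\label{claim:encoding}
\leavevmode
\begin{enumerate}
\item We have $\defect_{cover}(\cG_\alpha)=\defect_{cocyc}(\alpha)$. In particular, $\cG_\alpha$ is genuine exactly when $\alpha$ is a cocycle.
\item A covering $\cH$ of degree $N$ has $N$ sheets over each tree of $T$, each a copy of that tree. Any numbering of the sheets over each tree by $1,\dots,N$ identifies $\cH$ with $\cG_\varphi$ for a $T$-trivial cochain $\varphi$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The lift of a polygon $\pi$ that ends at $(x,j)$ starts at $(x,\alpha(\pi).j)$. So the closed lifts correspond to the fixed points of $\alpha(\pi)$.

(2) A tree lifts uniquely, one edge at a time, through any given vertex above it. This gives the $N$ copies. Give the name $(x,j)$ to the vertex over $x$ whose sheet is numbered $j$. The edges over $e$ then describe a permutation $\varphi(e)\in\Sym(N)$, which is the identity when $e\in T$.
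\end{proof}

\section{\textbf{Proof of the equivalences}}\label{sec:proof}

\subsection{Comparing global defects}
For a $T$-trivial cochain $\alpha\colon E\to\Sym(n)$, let
\[
\Defect_T(\alpha)=\inf_\varphi\Ex_{s\in S}[d_h(\alpha(s),\varphi(s))],
\]
where $\varphi$ runs over the $T$-trivial cocycles into $\Sym(N)$, for all $N\geq n$.

\begin{prop}\label{prop:main}
Let $C=1$ if $T$ has no edges, and $C=|\raE(\cX)|$ otherwise. Every $T$-trivial cochain $\alpha$ satisfies
\[
\Defect_{cover}(\cG_\alpha)\leq\Defect_T(\alpha)\leq C\cdot\Defect_{cover}(\cG_\alpha).
\]
\end{prop}

\begin{proof}
If $S$ is empty, then $\alpha$ is a cocycle and all the terms vanish. Assume that $S\neq\emptyset$.

For the left inequality, let $\varphi$ be a $T$-trivial cocycle into $\Sym(N)$, with $N\geq n$. The genuine covering $\cG_\varphi$ shares an edge with $\cG_\alpha$ for each equality $\alpha(e).j=\varphi(e).j$. Hence
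\begin{equation}\label{eq:easy}
d_{edit}(\cG_\alpha,\cG_\varphi)\leq\Ex_{e\in E}[d_h(\alpha(e),\varphi(e))]\leq\Ex_{s\in S}[d_h(\alpha(s),\varphi(s))].
\end{equation}
The last step holds because every term is at least $1-n/N$, and the omitted terms equal $1-n/N$.

For the right inequality, let $\cH$ be a genuine covering of degree $N\geq n$, and let $\cA$ be a common subgraph realizing $d_{edit}(\cG_\alpha,\cH)$. Call an edge of $\cH$ \emph{missing} if it is not in $\cA$, and let $b_e$ be the number of missing edges over $e$. Thus
\begin{equation}\label{eq:missing}
\sum_{e\in E}b_e=N|E|\cdot d_{edit}(\cG_\alpha,\cH).
\end{equation}
A sheet of $\cH$ that is contained in $\cA$ is also a sheet of $\cG_\alpha$, and we let it keep the number it has there. Over each tree these numbers are distinct, and we hand out the unused numbers in $[N]$ to the other sheets arbitrarily. By Claim \ref{claim:encoding}, this identifies $\cH$ with $\cG_\varphi$ for a $T$-trivial cocycle $\varphi$.

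Call a sheet of $\cH$ \emph{broken} if one of its edges is missing. There are at most $\sum_{t\in T}b_t$ broken sheets. Fix $s\in S$. Among the $N$ edges of $\cH$ over $s$, discard those that are missing or touch a broken sheet. A sheet touches at most two edges over $s$, one outgoing and one incoming, so at most $b_s+2\sum_{t\in T}b_t$ edges are discarded. A remaining edge lies in $\cA$, together with the sheets at both its ends. Its origin and endpoint therefore have the same numbers $i$ and $j$ in the two coverings, and $\alpha(s).j=i=\varphi(s).j$. Different edges give different $j$, so
\begin{equation}\label{eq:count}
N\cdot d_h(\alpha(s),\varphi(s))\leq b_s+2\sum_{t\in T}b_t.
\end{equation}
The average of the right hand side over $s\in S$ is at most $2\sum_{e\in E}b_e$, and it equals $\frac{1}{|E|}\sum_{e\in E}b_e$ if $T$ has no edges. By \eqref{eq:missing}, $\Defect_T(\alpha)\leq C\cdot d_{edit}(\cG_\alpha,\cH)$. Take the infimum over $\cH$.
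\end{proof}

\subsection{Choosing the forest}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $T$ have no edges. Then every cochain is $T$-trivial and $\Defect_T=\Defect_{cocyc}$. By Claim \ref{claim:encoding} and Proposition \ref{prop:main}, $\alpha$ and $\cG_\alpha$ have the same local defect and the same global defect, and every covering is isomorphic to some $\cG_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In $\cX_{\langle S|R\rangle}$ we have $E=S$ and $P=R$. Its cochains are the maps $S\to\Sym(n)$, and their cocycle defects and homomorphism defects are given by the same formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $T$ be the given spanning tree. Extend a map $f\colon S\to\Sym(n)$ to a $T$-trivial cochain $\alpha$. Since $\alpha(\pi)=f(r_\pi)$, homomorphisms correspond to $T$-trivial cocycles, and $\Defect_{hom}(f)=\Defect_T(\alpha)$. Claim \ref{claim:encoding}(1) and Proposition \ref{prop:main} give
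\begin{gather*}
\defect_{hom}(f)=\defect_{cover}(\cG_\alpha),\\
\Defect_{cover}(\cG_\alpha)\leq\Defect_{hom}(f)\leq|\raE(\cX)|\cdot\Defect_{cover}(\cG_\alpha).
\end{gather*}
By Claim \ref{claim:encoding}(2), every covering arises from some $f$. This proves both clauses with covering stability in place of cocycle stability, and these two notions agree by Theorem \ref{thm:1}.
\end{proof}

\section{\textbf{The optimal constant}}\label{sec:optimal}

It is shown in \cite[Remark 6.8]{CL1} that the constant in Theorem \ref{thm:3}(2) is optimal up to a factor of about $12$. To find the best constant, we choose the numbers of the broken sheets with more care.

\begin{prop}\label{prop:sharp}
Theorem \ref{thm:3}(2) holds with $|E|=\frac12|\raE(\cX)|$ in place of $|\raE(\cX)|$.
\end{prop}

\begin{proof}
It suffices to prove the right inequality of Proposition \ref{prop:main} with $C=|E|$, when $T$ is a spanning tree and $S\neq\emptyset$. The edges of $S$ have $2|S|$ ends in total. We use the classical centroid of a weighted tree: let $o\in V$ minimize the sum of the distances in $T$ to these ends. For $t\in T$, the component $W_t$ of $T-t$ that avoids $o$ contains at most $|S|$ of the ends, since otherwise moving $o$ one step towards $W_t$ would decrease the sum.

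Take $\cH$, $\cA$ and $b_e$ as before. The \emph{root} of a sheet of $\cH$ is its vertex over $o$. If the root lies in $\cA$, give the sheet the number that the root has in $\cG_\alpha$. Complete this numbering arbitrarily, and let $\varphi$ be the resulting $T$-trivial cocycle. A vertex of $\cA$ has the same number in both coverings, unless a missing edge separates it, within its sheet of $\cH$, from the root. A missing edge over $t$ separates one copy of $W_t$, which touches at most $|S|$ edges over $S$. Discarding these edges and the missing edges over $S$, we obtain as before
\[
N\sum_{s\in S}d_h(\alpha(s),\varphi(s))\leq\sum_{s\in S}b_s+|S|\sum_{t\in T}b_t\leq|S|\sum_{e\in E}b_e.
\]
Divide by $N|S|$ and apply \eqref{eq:missing}.
\end{proof}

The same remark in \cite{CL1} asks for complexes in which \textbf{every} spanning tree loses a factor of order $|\raE(\cX)|$. Both of the following families have this property. The first shows that Proposition \ref{prop:sharp} is optimal. In the second, the polygons have bounded length and all edges but one are generators.

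\begin{example}
Let $\cX$ be a cycle $\pi=e_1\dots e_m$, with $\pi$ as its only polygon. Replacing $\alpha(e_1)$ by $\alpha(\pi)^{-1}\alpha(e_1)$ turns a cochain $\alpha$ into a cocycle at distance $\defect_{cocyc}(\alpha)/m$. So $\cX$ is $\rho$-cocycle stable for $\rho(\eps)=\eps/m$. Every spanning tree gives the presentation $\langle s|s\rangle$, for which the map $s\mapsto(1\,2)\in\Sym(2)$ has both defects equal to $1$. Thus $(C\cdot\rho)$-homomorphism stability forces $C\geq m=|E|$.
\end{example}

\begin{example}
Let $\cX$ have two vertices joined by $m\geq2$ parallel edges $e_1,\dots,e_m$, and a polygon $e_i\bar e_j$ for each $i<j$. Constant cochains are cocycles, so
\[
\Defect_{cocyc}(\alpha)\leq\Ex_{j\in[m]}\Ex_{i\in[m]}[d_h(\alpha(e_i),\alpha(e_j))]\leq\defect_{cocyc}(\alpha),
\]
and $\cX$ is $\rho$-cocycle stable for $\rho(\eps)=\eps$. A spanning tree is a single edge. The map that sends all the other edges to $(1\,2)\in\Sym(2)$ violates $m-1$ of the $\binom m2$ relations, so its local defect is $2/m$. Its global defect is $1$, because the presented group is trivial. Thus $(C\cdot\rho)$-homomorphism stability forces $C\geq|E|/2$.
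\end{example}

\section{\textbf{Non-uniform distributions}}\label{sec:weights}

In \cite[Section 7]{CL1}, Theorems \ref{thm:1} and \ref{thm:2} are extended to the case where the averages over edges and polygons, or generators and relations, are taken with respect to given probability distributions. The proofs above apply to this case. Indeed, Claim \ref{claim:encoding}(1) was proved for each polygon separately. When $T$ has no edges, the first step of \eqref{eq:easy} and the bound \eqref{eq:count} compare the two distances over each edge separately, so they can be averaged with any weights.

\end{document}
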